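\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\cX}{\mathcal X}
\newcommand{\px}{\partial_x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Bi-Hamiltonian structures of WDVV type]{Bi-Hamiltonian structure of the WDVV equations in every dimension and semisimple Lie algebras}
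\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the WDVV equations, written as systems of conservation laws, are bi-Hamiltonian in every dimension and for every scalar product. This settles a conjecture of Va\v s\'\i\v cek and Vitolo. The same construction applies to the equations of flat F-manifolds. We also show that the strictly hyperbolic systems without Riemann invariants which carry Hamiltonian operators of orders one and three are exactly those attached to semisimple Lie algebras without summands of rank one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The WDVV equations for a function $F(t^1,\dots,t^N)$ require that the matrix $\eta_{ab}=F_{1ab}$ be constant and non-degenerate, and that
\begin{equation}\label{WDVV}
\sum_{c,d}\eta^{cd}F_{abc}F_{dpq}=\sum_{c,d}\eta^{cd}F_{apc}F_{dbq},
\end{equation}
where subscripts denote derivatives (see \cite{Du}). Put $x=t^2$ and take the functions $F_{2ab}$, $a,b\ge2$, as fields. Then \eqref{WDVV} becomes a set of $N-2$ systems of conservation laws with $N(N-1)/2$ components.

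For $N=3$ and antidiagonal $\eta$, Mokhov and Ferapontov \cite{MF} found a Hamiltonian operator of first order for this system. Ferapontov, Galv\~ao, Mokhov and Nutku \cite{FGMN} then found a compatible homogeneous operator of third order. Their result has been extended in several steps.
\begin{itemize}
\item For $N=4$ and antidiagonal $\eta$, the first-order operator is due to Ferapontov and Mokhov \cite{FM}, and the compatible third-order one to Pavlov and Vitolo \cite{PV15}.
\item For $N=3$, Mokhov and Pavlenko \cite{MP} determined which $\eta$ admit a local first-order operator. Va\v s\'\i\v cek and Vitolo \cite{VV} treated all $\eta$ by allowing nonlocal operators of Ferapontov type.
\item Opanasenko and Vitolo \cite{OV25} obtained the third-order operator for arbitrary $N$ and $\eta$.
\item For the oriented associativity equations, which describe flat F-manifolds, operators of both orders were found for $N=3$ in \cite{PS,PV19}.
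\end{itemize}
It was conjectured in \cite{VV} that the WDVV systems carry a compatible pair of this kind for all $N$ and $\eta$. Such pairs are said to be of WDVV type. They are classified for two and three components in \cite{OV24}, where evidence is given for the uniqueness of the four-component system. Their compatibility conditions and fluxes are studied further in \cite{LOV,LLOV}. To our knowledge, neither the first-order operator nor the compatibility was known for general $N$.

Our approach comes from a recent paper of Lorenzoni and Wang \cite{LW}. They replace a Hamiltonian operator by an odd derivation of square zero (see also \cite{KL}), and they allow changes of the odd variables which do not come from changes of the fields. For pencils of first order, this freedom turns compatibility into the flatness of a family of connections. We use it for a pencil of third order. The odd variables are changed in a way that depends on the parameter of the pencil and involves $x$-derivatives. In the new variables the pencil is the usual BRST differential of Dubrovin's deformed connection, so its square is zero. This leads to the following results.
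\begin{itemize}
\item The conjecture of \cite{VV} is true, and a local first-order operator exists exactly when $\eta_{11}=0$ (Theorem \ref{thmWDVV}).
\item The oriented associativity equations are bi-Hamiltonian in every dimension (Theorem \ref{thmOA}).
\item Strictly hyperbolic systems of WDVV type without Riemann invariants all come from root systems (Theorem \ref{thmclass}). Up to reciprocal transformations there is one with four components, and there is none with five.
\end{itemize}

The systems that we attach to Lie algebras are a form of the curved flat equations of Ferus--Pedit and Terng \cite{FP,Te}. The link between symmetric spaces, non-diagonalisable systems with a first-order operator and $N$-wave equations goes back to Ferapontov \cite{Fe95}. The associated line congruences were studied for three and four components by Agafonov and Ferapontov \cite{AF01,AF05}. Throughout the paper functions are holomorphic, statements are local, and all sums are written explicitly.

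\section{WDVV equations and symmetric pairs}
\subsection{Slices}
Let $\fg$ be a complex reductive Lie algebra with an involution $\sigma$, and let $\fg=\fk\oplus\fp$ be the decomposition into the eigenspaces $+1$ and $-1$. We fix a non-degenerate symmetric form $\la\,,\ra$ invariant under $\fg$ and $\sigma$. For $C\in\fp$, denote by $\fa_C$ and $\fm_C$ its centralisers in $\fp$ and $\fk$.

\begin{definition}
A \emph{slice} is an open subset $M$ of an affine subspace $C_0+W\subset\fp$ such that every $C\in M$ is regular semisimple in $\fg$ and satisfies $\fp=W\oplus\fa_C$. The slice is \emph{split} if $\fm_C=0$.
\end{definition}

On a slice, $\fa_C\oplus\fm_C$ is a Cartan subalgebra. Hence $[C,\fk]$ is the orthogonal complement of $\fa_C$ in $\fp$, and $[C,\fp]$ is that of $\fm_C$ in $\fk$. The map
\[
\Psi=\ad_C|_W\colon W\to[C,\fp]
\]
is an isomorphism. Let $K$ be the adjoint group generated by $\fk$, and let $\fa$ be the space $\fa_C$ at a base point. Since $K\times\fa\to\fp$ is a submersion at regular points, we can write $C=\Ad_\gamma\Lambda$ with maps $\gamma\colon M\to K$ and $\Lambda\colon M\to\fa$.

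\subsection{The commuting flows}
Let $\pi\colon\fp\to W$ be the projection along $\fa_C$. For $b\in\fp$ put $C_b=b-\pi b$. This is the unique element of $\fa_C$ congruent to $b$ modulo $W$. We consider the systems of conservation laws
\begin{equation}\label{flows}
\frac{\partial C}{\partial t^b}=\px C_b,\qquad b\in\fp/W.
\end{equation}
For $b=C_0$ we have $C_b=C$, and the flow is the translation in $x$.

\begin{lemma}\label{comm}
We have $\partial C_b/\partial t^a=\partial C_a/\partial t^b$. In particular the flows \eqref{flows} commute.
\end{lemma}
\begin{proof}
Both sides lie in $W$. Differentiating $[C,C_b]=0$, we see that $\Psi$ sends the left side to $[C_b,\px C_a]$. Likewise it sends the right side to $[C_a,\px C_b]$. These agree because $\px[C_a,C_b]=0$.
\end{proof}

A system of hydrodynamic type is called \emph{strictly hyperbolic} if its characteristic speeds are distinct. It has \emph{no Riemann invariants} if each of its eigen-covectors $\omega$ satisfies $\omega\wedge d\omega\not\equiv0$.

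\begin{lemma}\label{speeds}
On a split slice, write $C_b=\Ad_\gamma\Lambda_b$. The characteristic speeds of \eqref{flows} are $\alpha(\Lambda_b)/\alpha(\Lambda)$, where $\alpha$ runs over the positive roots. For generic $b$ the system is strictly hyperbolic. It then has no Riemann invariants if and only if $\fg$ has no summand $\mathfrak{sl}_2$.
\end{lemma}
\begin{proof}
Choose root vectors with $\sigma E_\alpha=-E_{-\alpha}$ and write $\gamma^{-1}d\gamma=\sum_{\alpha>0}\omega^\alpha(E_\alpha-E_{-\alpha})$. Then
\[
dC_b=\Ad_\gamma\Big(d\Lambda_b-\sum_{\alpha>0}\alpha(\Lambda_b)\,\omega^\alpha(E_\alpha+E_{-\alpha})\Big),
\]
and the same formula holds for $C$ and $\Lambda$. The orthogonal projection $W\to[C,\fk]$ is bijective. Hence the $\omega^\alpha$ form a coframe which diagonalises the system, with the stated speeds. These are distinct for generic $b$, since $\Lambda_b$ runs over $\fa$ and no two positive roots are proportional. By the Maurer--Cartan equation, $\omega^\alpha\wedge d\omega^\alpha\ne0$ exactly when $\alpha$ is a sum of two roots, that is, when its simple summand has rank at least two.
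\end{proof}

\subsection{The associativity equations}\label{secex}
Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$, $N\ge3$. Take $\fg=\mathfrak{gl}_N$ with the trace form, and let $\fp$ and $\fk$ consist of the $\eta$-symmetric and the $\eta$-skew matrices. Let $M$ be the set of all $C\in\fp$ with $Ce_1=e_2$ which have distinct eigenvalues and for which $e_1$ is a cyclic vector. It is not empty: in generic orthonormal coordinates, take the diagonal matrix whose entries are the ratios of the components of $e_2$ and $e_1$.

The space $\fa_C$ consists of the polynomials in $C$. Therefore $M$ is a split slice, with $W=\{Z\in\fp: Ze_1=0\}$. We identify $\fp/W$ with $\mathbb C^N$ by $Z\mapsto Ze_1$. Then $C_a$ is the polynomial in $C$ with $C_ae_1=e_a$, so that $C_1=\mathrm{Id}$ and $C_2=C$.

\begin{proposition}
The common solutions of \eqref{flows} on this slice are exactly the matrices $C=(\sum_c\eta^{ac}F_{2cb})$, where $F$ solves \eqref{WDVV} and $C$ takes values in $M$.
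\end{proposition}
\begin{proof}
If $F$ solves \eqref{WDVV}, the matrix $(\sum_c\eta^{ac}F_{pcb})$ is symmetric, commutes with $C$ and sends $e_1$ to $e_p$. So it equals $C_p$, and \eqref{flows} follows. Conversely, the functions $\eta(C_pe_a,e_b)=\eta(C_pC_aC_be_1,e_1)$ are symmetric in $p,a,b$. By Lemma \ref{comm} they are the third derivatives of a function $F$. Equation \eqref{WDVV} expresses the commutativity of the $C_p$.
\end{proof}

We call these flows the \emph{WDVV systems}. If the symmetry of the matrices is dropped, the equations
\[
[C_a,C_b]=0,\qquad \frac{\partial C_b}{\partial t^a}=\frac{\partial C_a}{\partial t^b},\qquad C_ae_1=e_a
\]
are the \emph{oriented associativity equations}. They say that $e_a\circ e_b=C_ae_b$ is the product of a flat F-manifold in flat coordinates. They correspond in the same way to $\fg=\mathfrak{gl}_N\oplus\mathfrak{gl}_N$, with $\sigma$ exchanging the summands. Here $\fp\cong\mathfrak{gl}_N$ carries the trace form, and $M$ and $W$ are defined by the same conditions as above. This slice has dimension $N(N-1)$ and is not split.

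\section{Hamiltonian structures and odd derivations}
\subsection{Generalised Hamiltonian structures}
Let $\mathcal A$ be the algebra of differential polynomials in a field $C\in M$, where $M$ is open in an affine space over $W$. Let $\hA$ be its extension by odd variables $\px^s\theta$, $s\ge0$, with $\theta\in W^*$. A skew-adjoint operator $P$ defines the functional $\hat P=\frac12\int\la\theta,P\theta\ra$. It is Hamiltonian when
\begin{equation}\label{schouten}
[\hat P,\hat P]=2\int\Big\la P\theta,\frac{\delta\hat P}{\delta C}\Big\ra
\end{equation}
vanishes. Equivalently, the odd derivation commuting with $\px$ and given by
\begin{equation}\label{DP}
QC=P\theta,\qquad Q\theta=\frac{\delta\hat P}{\delta C}
\end{equation}
has square zero. Following \cite{LW}, any derivation of degree one in the odd variables which commutes with $\px$ and has square zero is called a \emph{generalised Hamiltonian structure}.

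\subsection{Weakly nonlocal operators}
A weakly nonlocal operator is the sum of a differential operator and of a tail $\sum c^{ab}w_a\px^{-1}\la w_b,\cdot\ra$, with $w_a\in\mathcal A\otimes W$ and constant symmetric $c^{ab}$. We use the formalism of \cite{LV}, which is compared with the other standard definitions in \cite{CLV}. One adjoins odd variables $\zeta_a$ with $\px\zeta_a=\la\theta,w_a\ra$ and obtains an algebra $\hA^+$. Variational derivatives are computed with the rule $(\px^{-1})^*=-\px^{-1}$. A skew-adjoint operator is Hamiltonian if the density in \eqref{schouten} is a total derivative in $\hA^+$.

\subsection{Operators of orders one and three}
An operator of \emph{Ferapontov type} has the form
\[
g^{ij}\px+\sum_k\Gamma^{ij}_ku^k_x+\sum_{a,b}c^{ab}(V_au_x)^i\,\px^{-1}\,(V_bu_x)^j,\qquad\det g^{ij}\ne0,
\]
where the $V_a$ are $(1,1)$-tensors. The local operators of Dubrovin and Novikov are those without a tail.

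\begin{theorem}[\cite{Ts,Fe91}]\label{fer}
If such an operator is Hamiltonian, the curvature operator of the metric $g$ is, up to a sign convention, $Z\wedge Z'\mapsto\sum c^{ab}V_aZ\wedge V_bZ'$. If $u_t=Vu_x$ is Hamiltonian with respect to it, then
\begin{equation}\label{tsarev}
g(VZ,Z')=g(Z,VZ'),\qquad(\nabla^g_ZV)Z'=(\nabla^g_{Z'}V)Z,
\end{equation}
where $\nabla^g$ is the Levi-Civita connection.
\end{theorem}

Third-order operators are always taken to be homogeneous and non-degenerate, and written in the Doyle--Pot\"emin form $\px\circ(\cdots)\circ\px$. The next statement is the description of their Hamiltonian systems by $n$ skew forms on a space of dimension $n+2$.

\begin{theorem}[\cite{FPV}]\label{fpv}
Let $u_t=f(u)_x$, with $u\in W\cong\mathbb C^n$, be Hamiltonian with respect to a third-order operator $P$. Put $\fq=W\oplus\mathbb CC_0\oplus\mathbb CY_0$, $C=C_0+u$ and $Y=Y_0+f(u)$. There exist an $n$-dimensional space $\fk$ with a non-degenerate symmetric form, and a linear map $[\,,]\colon\wedge^2\fq\to\fk$, such that
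\begin{equation}\label{bianchi}
\la[q_1,q_2],[q_3,q_4]\ra+\la[q_2,q_3],[q_1,q_4]\ra+\la[q_3,q_1],[q_2,q_4]\ra=0,
\end{equation}
the map $\Psi=[C,\cdot\,]\colon W\to\fk$ is invertible, $[C,Y]=0$, and
\begin{equation}\label{third}
P=-\px\circ\Psi^{-1}\circ\px\circ(\Psi^*)^{-1}\circ\px.
\end{equation}
\end{theorem}

The inverse of the leading coefficient of \eqref{third} is the metric $g_3=-\la[C,dC],[C,dC]\ra$.

\section{Main results}
\subsection{A change of odd variables}
Fix a slice $M$. Let $b^1,\dots,b^r$ be a basis of $W^\perp\subset\fp$, and let $C_1,\dots,C_r$ be the fluxes $C_b$ for the dual basis of $\fp/W$. Thus
\[
\la b^a,C_c\ra=\delta^a_c,\qquad\pi Z=Z-\sum_a\la Z,b^a\ra C_a.
\]
Choose an orthonormal basis of $\fm_C$ at the base point and transport it by $\Ad_\gamma$. The resulting basis $m_i$ satisfies $\la dm_i,m_j\ra=0$, since $\fm_C$ is abelian. Hence there are unique $w_i\in\mathcal A\otimes W$ with $[C,w_i]=-\px m_i$.

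Let $\hA^+$ be obtained from $\hA$ by adjoining odd variables $\zeta_a$ and $\rho_i$ with
\[
\px\zeta_a=\la\theta,\px C_a\ra,\qquad\px\rho_i=-\la\px\theta,w_i\ra.
\]
For a split slice there are no variables $\rho_i$.

\begin{lemma}\label{chain}
There are odd elements $\xi_1,\xi_2,\xi_3$ with coefficients in $\hA^+$ and values in $W,\fk,\fp$ respectively, such that
\begin{equation}\label{rel}
\xi_3|_W=\theta,\qquad\px\xi_3+[C,\xi_2]=0,\qquad\px\xi_2+[C,\xi_1]=0.
\end{equation}
The components of $\xi_3$, $\xi_2$ and $\px^s\xi_1$, $s\ge0$, are free odd generators of $\hA^+$ over $\mathcal A$.
\end{lemma}
\begin{proof}
Put $\xi_3=\pi^*\theta+\sum\zeta_ab^a$. Then $\xi_3|_W=\theta$ and $\la\xi_3,C_a\ra=\zeta_a$. Since $\px C_a\in W$, we get $\la\px\xi_3,C_a\ra=0$. So there is a unique $\xi_2^\circ\in[C,\fp]$ with $[C,\xi_2^\circ]=-\px\xi_3$, and its coefficients lie in $\hA$. Put $\xi_2=\xi_2^\circ+\sum\rho_im_i$. We have
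\[
\la\xi_2,\px m_i\ra=\la[C,\xi_2^\circ],w_i\ra=-\la\px\theta,w_i\ra=\px\rho_i,
\]
so $\la\px\xi_2,m_i\ra=0$. We can therefore define $\xi_1=-\Psi^{-1}\px\xi_2$.

Finally, $\xi_3$, $\xi_2$ and $\px^s\xi_1$ are obtained from $(\theta,\zeta)$, $(\px\theta,\rho)$ and $\px^{s+2}\theta$ by a block triangular substitution with invertible diagonal blocks.
\end{proof}

\begin{definition}
The operators of the slice are given by $P_1\theta=\px(\pi\xi_3)$ and $P_3\theta=\px\xi_1$.
\end{definition}

Explicitly,
\begin{equation}\label{P1}
P_1=\px\circ\pi\pi^*+\sum_a\pi(b^a)\la\px C_a,\cdot\ra-\sum_{a,c}\la b^a,b^c\ra\,(\px C_c)\,\px^{-1}\la\px C_a,\cdot\ra.
\end{equation}
This operator has the shape of Ferapontov type. The inverse of $\pi\colon[C,\fk]\to W$ is the orthogonal projection, so the metric of $P_1$ is non-degenerate and equals
\begin{equation}\label{g1}
g_1=\la dC,dC\ra-\la d\Lambda,d\Lambda\ra.
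\end{equation}
The operator $P_3$ is homogeneous of order three, with the tail $\sum_i(\px w_i)\px^{-1}\la\px w_i,\cdot\ra$. For a split slice it is local and is given by \eqref{third}.

We now let the odd variables depend on a parameter $z\ne0$. Set
\begin{gather*}
P_z=P_3-z^2P_1,\qquad\nabla=\px+z\ad_C,\\
\xi=\xi_1-z^2\pi\xi_3,\qquad X=z\xi+z^2\xi_2+z^3\xi_3.
\end{gather*}
Since $[C,\pi\xi_3]=[C,\xi_3]$, the relations \eqref{rel} give
\begin{equation}\label{key}
\px\xi=P_z\theta,\qquad\nabla X=z\,\px\xi,\qquad(X-z\xi)|_W=z^3\theta.
\end{equation}
By Lemma \ref{chain}, the components of $X\in\fg$ and of $\px^s\xi\in W$, $s\ge0$, are again free generators of $\hA^+$. The action of $\px$ on $X$ is given by the middle equation in \eqref{key}.

\begin{proposition}\label{brst}
The formulas
\[
Q_z(\px^sC)=\px^{s+1}\xi,\qquad Q_z(\px^s\xi)=0,\qquad Q_zX=-\tfrac12[X,X]
\]
define a generalised Hamiltonian structure on $\hA^+$. It has the form $Q_z=Q_3-z^2Q_1$, where $Q_1$ and $Q_3$ do not depend on $z$.
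\end{proposition}
\begin{proof}
We have
\[
Q_z(\px X)=Q_z\big(z\px\xi-z[C,X]\big)=-z[\px\xi,X]+z[[C,X],X]=-[\px X,X].
\]
This equals $\px(Q_zX)$, so $Q_z$ commutes with $\px$. The identity $Q_z^2=0$ is the Jacobi identity of $\fg$.

Put $\beta=\xi_3-\pi\xi_3\in\fa_C$, so that $X=z(\xi_1+z^2\beta)+z^2\xi_2$. Taking the $\fp$ and $\fk$ components of $Q_z(X-z\xi)$ and using $[\beta,\beta]=0$, we find
\[
Q_z\xi_3=-[\xi_2,\xi_1+z^2\beta],\qquad Q_z\xi_2=-\tfrac12[\xi_1,\xi_1]-z^2\big([\xi_1,\beta]+\tfrac12[\xi_2,\xi_2]\big).
\]
These expressions and $Q_zC=P_z\theta$ are affine in $z^2$. They determine $Q_z$, because it commutes with $\px$.
\end{proof}

\subsection{The bi-Hamiltonian structure of a slice}
We next show that $Q_z$ is the derivation of a genuine Hamiltonian operator. Below, $U=\px^{-1}C\in xC_0+W$ denotes the potential of $C$.

\begin{theorem}\label{main}
For every slice, $P_1$ and $P_3$ are compatible Hamiltonian operators, and $Q_z$ satisfies \eqref{DP} with $P=P_z$. The flows \eqref{flows} preserve both operators. Moreover
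\begin{equation}\label{biham}
\px C_b=P_1\frac{\delta H'_b}{\delta C}=P_3\frac{\delta H_b}{\delta C},
\end{equation}
where
\[
H'_b=-\int\la b,C\ra\,dx,\qquad H_b=\frac13\int\la[U,C],[U,b]\ra\,dx.
\]
When an operator has a tail, the constants of integration are those specified in the proof.
\end{theorem}
\begin{proof}
Write $X=\cX\theta$ and $\xi=\Xi\theta$, where $\cX$ and $\Xi$ are pseudo-differential operators. Let $\iota\colon W\to\fg$ be the inclusion. Then \eqref{key} reads
\[
\px\Xi=P_z,\qquad\nabla\cX=z\,\iota P_z,\qquad\iota^*(\cX-z\iota\Xi)=z^3.
\]
Omitting $\iota$ in front of $\Xi$, we obtain
\begin{equation}\label{factor}
\cX^*\nabla\cX-z^2\,\Xi^*\px\Xi=z(\cX-z\Xi)^*\iota P_z=z^4P_z.
\end{equation}
Hence $P_z$ is skew-adjoint. Varying $C$ in \eqref{factor} gives
\[
z^4\delta P_z=R-R^*+z\,\cX^*\ad_{\delta C}\cX,\qquad R=z(\delta\cX-z\,\delta\Xi)^*\iota P_z.
\]
Here $R=0$, because $\iota^*(\cX-z\Xi)$ does not depend on $C$. As $X$ is odd, we have $\la X,[\delta C,X]\ra=-\la\delta C,[X,X]\ra$. Therefore
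\[
\frac{\delta\hat P_z}{\delta C}=-\frac1{2z^3}[X,X]\Big|_W=Q_z\theta,
\]
which proves \eqref{DP}. Substituting in \eqref{schouten}, we arrive at
\[
[\hat P_z,\hat P_z]=-\frac1{z^4}\int\la\nabla X,[X,X]\ra=-\frac1{3z^4}\int\px\la X,[X,X]\ra=0.
\]
This holds for all $z\ne0$. So $P_1$ and $P_3$ are Hamiltonian and compatible.

Now fix $b$, and let $V=dC_b\colon W\to W$. Differentiating $[C,C_b]=0$ gives $[C,Vw]=[C_b,w]$ for $w\in W$. Extend the flow $t=t^b$ to $\hA^+$ by
\[
\xi_t=V\px\xi,\qquad X_t=zV\px\xi-z[C_b,X].
\]
This is consistent with the relation $\nabla X=z\px\xi$, since
\[
(\nabla X-z\px\xi)_t=z^2[C,V\px\xi]-z^2[C_b,\px\xi]=0.
\]
The $\fp$ component of $(X-z\xi)_t$ gives $(\xi_3)_t=-[C_b,\xi_2]$. Thus, for $w\in W$,
\[
\la\theta_t,w\ra=\la\xi_2,[C,Vw]\ra=\la\px\theta,Vw\ra.
\]
So $\theta$ evolves by the adjoint linearisation of \eqref{flows}, while $P_z\theta=\px\xi$ evolves by the linearisation. This means that the flow preserves $P_z$.

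It remains to prove \eqref{biham}. For $\theta=-b|_W$, choose $\zeta_a=-\la b,C_a\ra$. Then $\xi_3=-b$, and $P_1\theta=\px(-\pi b)=\px C_b$. For the second operator, an integration by parts and the Jacobi identity give
\[
\frac{\delta H_b}{\delta U}=[C,[U,b]]\Big|_W=-\px\frac{\delta H_b}{\delta C}.
\]
Hence the relations \eqref{rel} hold for $\theta=\delta H_b/\delta C$ with
\[
\px\xi_3=-[C,[U,b]],\qquad\xi_2=[U,b],\qquad\xi_1=C_b-b,
\]
that is, with $\rho_i=\la[U,b],m_i\ra$. This gives $P_3\theta=\px C_b$.
\end{proof}

\begin{remark}
By \eqref{key}, $P_z^{-1}=z^{-2}\iota^*(\nabla^{-1}-\px^{-1})\iota$. So the pencil can also be viewed as a Dirac reduction, in the sense of \cite{DKV}, of the sum of a Kac--Moody bracket and a constant bracket.
\end{remark}

\subsection{Classification of systems of WDVV type}
We now prove a converse to Theorem \ref{main}. The two operators are not assumed to be compatible, and the first-order one enters only through \eqref{tsarev}.

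\begin{theorem}\label{thmclass}
Let $u_t=f(u)_x$ be strictly hyperbolic and without Riemann invariants. Assume that it is Hamiltonian with respect to a third-order operator $P$, and that $V=df$ satisfies \eqref{tsarev} for a non-degenerate metric $g$. Then, near a generic point, an affine change of the fields turns it into a flow \eqref{flows} on a split slice of a semisimple Lie algebra without summands $\mathfrak{sl}_2$. Under this change $P=P_3$ and $g=g_1$.

Conversely, a generic flow on any such slice satisfies these assumptions.
\end{theorem}

The converse follows from Lemma \ref{speeds} and Theorems \ref{fer} and \ref{main}. The direct statement will be proved after three lemmas.

We use the notation of Theorem \ref{fpv}. Let $r_1,\dots,r_n$ be eigenvector fields of $V$ with eigenvalues $v_i$, and put $p_i=r_i(C)\in W$. Then $r_i(Y)=v_ip_i$, and differentiating $[C,Y]=0$ gives $[Y,p_i]=v_i[C,p_i]$. The identity \eqref{bianchi} for $(C,Y,p_i,p_j)$ shows that $g_3$ is diagonal in the frame $r_i$. By \eqref{tsarev}, so is $g$.

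Let $\alpha_i$ be a square root of $g_3(r_i,r_i)/g(r_i,r_i)$. Scale $r_i$ so that $g(r_i,r_i)=\alpha_i^2$, and define a basis $\kappa_i$ of $\fk$ by
\begin{equation}\label{kappa}
[C,p_i]=-\alpha_i^2\kappa_i,\qquad\text{so that}\quad\la\kappa_i,\kappa_j\ra=-\delta_{ij}.
\end{equation}
Introduce the coefficients
\[
[r_i,r_j]=\sum_{l}c_{ijl}r_l,\qquad r_i(p_j)=\sum_l\Gamma_{ijl}p_l,\qquad[p_i,p_j]=\sum_lb_{ijl}\kappa_l.
\]
Then $c_{ijl}=\Gamma_{ijl}-\Gamma_{jil}$. We work where each $c_{ijl}$ vanishes either identically or nowhere.

It is convenient to allow negative indices. We let $r_i$, $p_i$, $\kappa_i$, $\alpha_i$ be odd in $i$ and $v_i$ be even. Sums still run over positive indices, and indices are called distinct if their absolute values are. The vectors $A_i=(\alpha_i,v_i\alpha_i)\in\mathbb C^2$ are non-zero, and they are not proportional for distinct indices. We call a triple of distinct indices \emph{resonant} if $c_{ijl}\ne0$ and $A_i+A_j+A_l=0$.

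\begin{lemma}\label{frame}
The following hold.
\begin{enumerate}
\item The array $c_{ijl}$ is totally skew, and $r_i(\kappa_j)=\sum_lc_{ijl}\kappa_l$.
\item We have $r_i(v_j\alpha_j)=v_ir_i(\alpha_j)$ and $\Gamma_{iil}=2\delta_{il}\,r_i(\log\alpha_i)$ for $i,l>0$. For distinct $i,j$ we have $b_{ijj}=-\alpha_jr_i(\alpha_j)$ and $\Gamma_{ijj}=r_i(\log\alpha_j)$.
\item Let $i,j,l$ be distinct. If $c_{ijl}=0$, then $b_{ijl}=\Gamma_{ijl}=0$. Otherwise the triple is resonant for exactly two, opposite, choices of signs. For these,
\[
b_{ijl}=\alpha_i\alpha_jc_{ijl},\qquad\Gamma_{ijl}=-\frac{\alpha_j}{\alpha_l}c_{ijl}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $[Y-v_jC,p_j]=0$ and \eqref{kappa} along $r_i$, we get
\begin{align}
(v_i-v_j)[p_i,p_j]+\alpha_j^2r_i(v_j)\kappa_j&=\sum_l(v_l-v_j)\alpha_l^2\Gamma_{ijl}\kappa_l,\label{d1}\\
[p_i,p_j]+r_i(\alpha_j^2)\kappa_j+\alpha_j^2r_i(\kappa_j)&=\sum_l\alpha_l^2\Gamma_{ijl}\kappa_l.\label{d2}
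\end{align}
Note that $r_i(\kappa_j)$ is orthogonal to $\kappa_j$. By \eqref{tsarev}, the array
\[
S_{ijl}=g\big((\nabla^g_{r_i}V)r_j,r_l\big)=r_i(v_j)\,g(r_j,r_l)+(v_j-v_l)\,g(\nabla^g_{r_i}r_j,r_l)
\]
is totally symmetric.

For $i=j$, the equations \eqref{d1} and \eqref{d2} give $r_i(v_i)=0$, $r_i(\kappa_i)=0$ and the stated value of $\Gamma_{iil}$.

For distinct $i,j$, put $\beta_{ij}=b_{ijj}/\alpha_j^2$. The $\kappa_i$ and $\kappa_j$ components of the two equations give
\[
r_i(v_j)=(v_j-v_i)\beta_{ij},\qquad\Gamma_{iji}=-\beta_{ji},\qquad\Gamma_{ijj}=\beta_{ij}+2r_i(\log\alpha_j),
\]
and they show that $r_i(\kappa_j)$ is orthogonal to $\kappa_i$. Hence $c_{ijj}=2\beta_{ij}+2r_i(\log\alpha_j)$. The equality $S_{ijj}=S_{jij}$ reads
\[
r_i(v_j)=(v_i-v_j)\big(r_i(\log\alpha_j)-c_{ijj}\big).
\]
It follows that $\beta_{ij}=-r_i(\log\alpha_j)$ and $c_{ijj}=0$. This proves (2).

Now let $i,j,l$ be distinct, and put $\Delta=(v_i-v_j)(v_j-v_l)(v_l-v_i)$. Apply \eqref{bianchi} to $(p_i,p_j,p_l,C)$ and to $(p_i,p_j,p_l,Y)$. The cyclic sums of $\alpha_l^2b_{ijl}$ and of $v_l\alpha_l^2b_{ijl}$ both vanish. So $\alpha_l^2b_{ijl}=\tau(v_i-v_j)$, with $\tau$ symmetric in $i,j,l$. From \eqref{d1} and \eqref{d2},
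\begin{equation}\label{d3}
\Gamma_{ijl}=\frac{v_i-v_j}{v_l-v_j}\,\frac{b_{ijl}}{\alpha_l^2},\qquad-\la r_i(\kappa_j),\kappa_l\ra=\frac{v_i-v_l}{v_l-v_j}\,\frac{b_{ijl}}{\alpha_j^2}.
\end{equation}
We compute $c_{ijl}$ once from \eqref{d3} and once from the Levi-Civita connection:
\[
c_{ijl}=\frac{\tau}{\Delta}\,\frac{(v_i-v_j)^4}{\alpha_l^4},\qquad c_{ijl}=-\frac{S_{ijl}}{\Delta}\,\frac{(v_i-v_j)^2}{\alpha_l^2}.
\]
If $\tau=0$, all the coefficients of this triple vanish. Otherwise $(v_i-v_j)^2/\alpha_l^2=-S_{ijl}/\tau$ is symmetric in $i,j,l$. So $c_{ijl}$ is totally skew, and for a suitable choice of signs and some function $\mu$,
\[
(\alpha_i,\alpha_j,\alpha_l)=\mu\,(v_j-v_l,\;v_l-v_i,\;v_i-v_j).
\]
This is equivalent to $A_i+A_j+A_l=0$, and it fixes the signs up to a common one. We then have $c_{ijl}=\tau/(\mu\alpha_i\alpha_j\alpha_l)$ and $b_{ijl}=\tau/(\mu\alpha_l)$. Substitution in \eqref{d3} yields (3) and the rest of (1).
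\end{proof}

The absence of Riemann invariants now means that every index belongs to a resonant triple. The next argument is of the kind used by Cartan and Schouten for frames with skew structure functions.

\begin{lemma}\label{const}
The $c_{ijl}$ are constant and satisfy the Jacobi identity.
\end{lemma}
\begin{proof}
Let $J_{ijlm}$ be the cyclic sum over $i,j,l$ of $\sum_sc_{jls}c_{ism}$, and let $\Sigma$ be the cyclic sum of $r_i(c_{jlm})$. The Jacobi identity for vector fields gives $\Sigma+J_{ijlm}=0$. Applying $[r_i,r_j]$ to $\kappa_l$ and using Lemma \ref{frame}(1), we get
\[
r_i(c_{jlm})-r_j(c_{ilm})+J_{ijlm}=0.
\]
The cyclic sum of this identity is $2\Sigma+3J_{ijlm}=0$. Hence $J_{ijlm}=0$. Then $r_i(c_{jlm})$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes.
\end{proof}

Let $\fa$ be the space of families $a=(a_i)$, odd in $i$, such that $a_i+a_j+a_l=0$ for every resonant triple. The functions $\Lambda=(\alpha_i)$ and $\Lambda'=(v_i\alpha_i)$ take values in $\fa$. Hence so does
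\[
h_i=\frac1{2\alpha_i}\Big(r_i^2(\Lambda)-2r_i(\log\alpha_i)\,r_i(\Lambda)\Big).
\]
A pair $i,j$ can be completed to a resonant triple $(i,j,l)$ in at most one way. We put $\nu_{ij}=c_{ijl}$ if it can, and $\nu_{ij}=0$ otherwise.

\begin{lemma}\label{lie}
The $h_i$ are constant. The space $\fg=\fa\oplus\bigoplus_{\pm i}\mathbb CE_i$, with the brackets
\[
[a,E_i]=a_iE_i,\qquad[E_i,E_{-i}]=h_i,\qquad[E_i,E_j]=-c_{ijl}E_{-l}\quad\text{for resonant }(i,j,l),
\]
and all other brackets zero, is a semisimple Lie algebra with Cartan subalgebra $\fa$ and without summands $\mathfrak{sl}_2$. It has the involution $\sigma(a)=-a$, $\sigma(E_i)=-E_{-i}$, and an invariant form with $\la E_i,E_{-i}\ra=\frac12$.
\end{lemma}
\begin{proof}
For distinct $i,j$, take the $\kappa_j$ component of
\[
r_i([p_i,p_j])=\Gamma_{iii}[p_i,p_j]+\sum_l\Gamma_{ijl}[p_i,p_l].
\]
By Lemma \ref{frame}(1,2) it reads
\[
2\alpha_i\alpha_j(h_i)_j=\sum_{l}\big(b_{ijl}c_{ilj}-\Gamma_{ijl}b_{ilj}\big),
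\]
where $l$ is distinct from $i$ and $j$. Each summand is even in $j$ and in $l$. By Lemma \ref{frame}(3), it equals $-2\alpha_i\alpha_jc_{ijl}^2$ when $(i,j,l)$ is resonant. Therefore
\begin{equation}\label{cartan}
(h_i)_j=\nu_{i,-j}^2-\nu_{ij}^2.
\end{equation}
This is constant and symmetric in $i,j$. The component $(h_i)_i$ is also constant, since $i$ lies in a resonant triple. For a resonant triple $(i,j,l)$ and any $m$, the symmetry gives
\[
(h_i+h_j+h_l)_m=(h_m)_i+(h_m)_j+(h_m)_l=0.
\]

We check the Jacobi identity. It holds whenever one argument lies in $\fa$, because the brackets respect the weights. For $(E_i,E_{-i},E_j)$ with $i,j$ distinct it is \eqref{cartan}, since $[E_{-i},[E_i,E_j]]=\nu_{ij}^2E_j$. There remain the triples $(E_i,E_j,E_l)$ with distinct indices.

If $A_i+A_j+A_l=0$, the Jacobiator is $\pm c_{ijl}(h_i+h_j+h_l)=0$. Otherwise, consider the elements $\kappa^0_i=E_i-E_{-i}$. They satisfy $[\kappa^0_i,\kappa^0_j]=\sum_lc_{ijl}\kappa^0_l$, so the Jacobiator of $(\kappa^0_i,\kappa^0_j,\kappa^0_l)$ vanishes by Lemma \ref{const}. It is a signed sum of the eight Jacobiators of $(E_{\pm i},E_{\pm j},E_{\pm l})$, whose weights on $(\Lambda,\Lambda')$ are $\pm A_i\pm A_j\pm A_l$. A non-zero vector occurs at most once among these weights. Hence the Jacobiator of $(E_i,E_j,E_l)$ vanishes.

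Next we show that $(h_i)_i\ne0$. Since $i$ lies in a resonant triple, there is a maximal chain $j_0,\dots,j_q$, with $q\ge1$ and all indices distinct from $i$, such that $[E_i,E_{j_t}]$ is a non-zero multiple of $E_{j_{t+1}}$. By \eqref{cartan}, $(h_i)_{j_0}\ne0$ and $\sum_t(h_i)_{j_t}=0$. As $(h_i)_{j_t}=(h_i)_{j_0}+t\,(h_i)_i$, the claim follows.

So each triple $E_i,h_i,E_{-i}$ spans a copy of $\mathfrak{sl}_2$. A solvable ideal is a sum of weight spaces and can contain no $E_i$. It therefore lies in $\fa$, and then it is zero. Thus $\fg$ is semisimple, and $\fa$ is a Cartan subalgebra spanned by the $h_i$. Every root is a sum of two roots, so there is no summand $\mathfrak{sl}_2$.

The map $\sigma$ preserves the brackets, because $c_{-i,-j,-l}=-c_{ijl}$. Define the form by $\la E_i,E_{-i}\ra=\frac12$ and $\la h_i,a\ra=\frac12a_i$, with the other pairings zero. It is well defined and symmetric since $(h_i)_j=(h_j)_i$. It is non-degenerate, and it is invariant because $c_{ijl}$ is totally skew.
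\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclass}]
Identify $\fk$ isometrically with the fixed subalgebra of $\sigma$ by setting $\kappa_i=\kappa_i^0$ at the base point. By Lemma \ref{const} there is a map $\gamma$ to $K$ with $\gamma^{-1}r_i(\gamma)=\kappa^0_i$, equal to the identity at that point. Lemma \ref{frame}(1) gives $\kappa_i=\Ad_\gamma\kappa_i^0$. Put $\varpi_i=E_i+E_{-i}$ and
\[
\tilde C=\Ad_\gamma\Lambda,\qquad\tilde Y=\Ad_\gamma\Lambda',\qquad\tilde p_i=r_i(\tilde C)=\Ad_\gamma\big(r_i(\Lambda)-\alpha_i\varpi_i\big).
\]
By Lemma \ref{frame}(2), $r_i(\tilde Y)=v_i\tilde p_i$.

At each point, let $\phi\colon\fq\to\fp$ be the linear map sending $C,Y,p_i$ to $\tilde C,\tilde Y,\tilde p_i$. It preserves brackets. For the brackets involving $C$ or $Y$ this follows from $[a,\varpi_i]=a_i\kappa^0_i$. For the others we have
\[
[\tilde p_i,\tilde p_j]=\alpha_ir_j(\alpha_i)\kappa_i-\alpha_jr_i(\alpha_j)\kappa_j+\alpha_i\alpha_j\Ad_\gamma[\varpi_i,\varpi_j].
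\]
In $[\varpi_i,\varpi_j]$, a resonant triple $(i,j,l)$ contributes $c_{ijl}\kappa^0_l$, and a resonant triple $(i,-j,l)$ contributes $-c_{ijl}\kappa^0_l$. So the right side equals $[p_i,p_j]$ by Lemma \ref{frame}(2,3).

We claim that $\phi$ is constant. Let $\dot\phi$ be one of its derivatives. Since $d\tilde C=\phi(dC)$ and $d\tilde Y=\phi(dY)$, we have $\dot\phi C=\dot\phi Y=0$. Since the bracket of $\fq$ is constant,
\[
[\dot\phi q,\phi q']+[\phi q,\dot\phi q']=0,\qquad q,q'\in\fq.
\]
Taking $q=p_i$ and $q'=C$ gives $\dot\phi p_i=\Ad_\gamma a^{(i)}$ with $a^{(i)}\in\fa$. Taking $q'=p_j$ gives $a^{(i)}_j=0$ for all $j$ distinct from $i$. As $i$ lies in a resonant triple, $a^{(i)}=0$. This proves the claim.

Now $\phi(W)$ is spanned by the $\tilde p_i$, so it is an $n$-dimensional complement of $\Ad_\gamma\fa$ in $\fp$. The element $\tilde C=\phi(C_0)+\phi(u)$ is regular, because all $\alpha_i\ne0$. So it parametrises a split slice. The element $\tilde Y$ commutes with $\tilde C$ and is congruent to $b=\phi(Y_0)$ modulo $\phi(W)$. Hence $\tilde Y=\tilde C_b$, and the system is the flow \eqref{flows}. Both $P$ and $P_3$ are given by \eqref{third}, with the same $\Psi$. Finally, $g_1(r_i,r_j)=\alpha_i\alpha_j\la\varpi_i,\varpi_j\ra=g(r_i,r_j)$.
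\end{proof}

\begin{corollary}
Systems satisfying the assumptions of Theorem \ref{thmclass} exist for $n=3$, $n=4$ and all $n\ge6$, and for no other $n$. For $n=3$ and for $n=4$ there is only one, up to reciprocal transformations.
\end{corollary}
\begin{proof}
The number $n$ is the number of positive roots. For a simple algebra of rank at least two it is $3$ (type $A_2$), $4$ (type $B_2$), or at least $6$. Sums of copies of $A_2$ and $B_2$ give every $n\ge6$.

In rank two, a solution determines a surface $U$ in $\fp$ by $dU=C\,dx+C_b\,dt$. The system says that its tangent planes are Cartan subspaces, and $(x,t)$ are linear coordinates on $\fp/W$. Changing $W$, $C_0$ and $b$ amounts to taking other linear functions of $U$ as independent variables, which is a reciprocal transformation. Base points can be matched, since all Cartan subspaces are conjugate under $K$.
\end{proof}

\subsection{WDVV equations and flat F-manifolds}
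We return to the slices of Section \ref{secex}. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $C$.

\begin{theorem}\label{thmWDVV}
For all $N\ge3$ and all $\eta$, the WDVV systems are bi-Hamiltonian. One operator is the local third-order operator \eqref{third}, with metric $-\tr[C,dC]^2$. The other is the operator \eqref{P1} of Ferapontov type, whose metric and tail are
\[
\tr(dC)^2-\sum_pd\lambda_p^2,\qquad-\frac{\eta_{11}}2\sum_{a,c}\eta^{ac}\,(\px C_a)\,\px^{-1}\la\px C_c,\cdot\ra.
\]
The WDVV systems have a common local non-degenerate Hamiltonian operator of Dubrovin--Novikov type if and only if $\eta_{11}=0$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{main}. Put $e^a=\sum_c\eta^{ac}e_c$. The basis of $W^\perp$ dual to $e_1,\dots,e_N$ consists of the matrices
\[
b^a\colon y\mapsto\tfrac12\big(\eta(e^a,y)e_1+\eta(e_1,y)e^a\big).
\]
Hence $\la b^a,b^c\ra=\frac12(\delta^a_1\delta^c_1+\eta_{11}\eta^{ac})$. Since $\px C_1=0$, the formulas \eqref{P1} and \eqref{g1} give the stated metric and tail.

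If $\eta_{11}=0$, the tail vanishes. Moreover, the only nonlocal term in $X$ is then a multiple of the identity matrix, which drops out of all commutators. So $Q_z$ preserves $\hA$, and the pencil is Hamiltonian in the ordinary local sense.

Suppose that $\eta_{11}\ne0$, and take a generic linear combination of the flows. By Lemma \ref{speeds} it is strictly hyperbolic. We first show that any metric $g$ satisfying \eqref{tsarev} for it is a constant multiple of $g_1$. Let $f_i$ be the ratio of $g$ and $g_1$ on the $i$-th eigendirection. Apply Lemma \ref{frame} to both metrics. Part (2) gives $r_j(f_i)=0$ for $j\ne i$, and part (3) gives $f_i=f_j=f_l$ whenever $c_{ijl}\ne0$. These triples connect all the positive roots of $A_{N-1}$. So all the $f_i$ coincide and are constant.

It remains to see that $g_1$ is not flat. Let $\psi_{pa}$ be the components of $e_a$ in an orthonormal eigenbasis of $C$. The eigenvalues of $C_a$ are $\psi_{pa}/\psi_{p1}$, and $\sum_{a,c}\eta^{ac}\psi_{pa}\psi_{qc}=\delta_{pq}$. Consider the plane spanned by the eigendirections of the roots $\lambda_1-\lambda_2$ and $\lambda_1-\lambda_3$. By Theorem \ref{fer} and Lemma \ref{speeds}, its sectional curvature is
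\[
\pm\frac{\eta_{11}}{2\,\psi_{11}^2(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)}\ne0.
\]
The metric of a local operator is flat, so no such operator exists.
\end{proof}

\begin{remark}
For $N=3$ and antidiagonal $\eta$, put $(a,b,c)=(F_{222},F_{223},F_{233})$. Then
\[
\tr[C,dC]^2=2\big(db^2+2\,da\,dc+2a\,da\,db-2b\,da^2\big),\qquad g_1=2\sum_{p<q}d\lambda_p\,d\lambda_q.
\]
Up to constant factors these are the metrics of the two operators of \cite{FGMN}.
\end{remark}

\begin{theorem}\label{thmOA}
For all $N\ge3$, the oriented associativity equations are bi-Hamiltonian. The first-order operator is local, with the flat metric $\tr(dC)^2-\sum_pd\lambda_p^2$. The third-order operator is homogeneous and weakly nonlocal.
\end{theorem}
\begin{proof}
We apply Theorem \ref{main} to the second slice of Section \ref{secex}. Here $b^a$ is the matrix sending $e_a$ to $e_1$ and the other basis vectors to zero. So $\la b^a,b^c\ra=\delta^a_1\delta^c_1$. As $\px C_1=0$, the tail of \eqref{P1} vanishes.
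\end{proof}

\section{Conclusions}
A change of odd variables identifies the pencil of the WDVV equations with the BRST differential of their linear problem. This gives both operators and their compatibility in every dimension. It also places the WDVV equations, as the series $A_{N-1}$, in a family indexed by root systems. We end with three questions that are not answered here.
\begin{itemize}
\item Theorem \ref{thmclass} excludes multiple speeds and Riemann invariants. The second restriction matters: by Lemma \ref{speeds}, the algebra $\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ gives four-component systems of WDVV type with one Riemann invariant. A classification covering these cases is open.
\item Our classification assumes the existence of a metric satisfying \eqref{tsarev}. We do not know whether this follows from other notions of integrability for systems with a third-order operator.
\item When $\fp$ contains no regular element of $\fg$, the algebra $\fm_C$ is not abelian. One should then expect a third-order operator with a non-abelian nonlocal part, and it would be useful to describe it.
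\end{itemize}

\end{document}
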